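\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tabularx}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\probl}[1]{\textnormal{\textsc{#1}}}

\title{A Short Hardness Proof for the\\ Recoverable Robust Assignment Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The recoverable robust assignment problem asks for two perfect matchings of $K_{n,n}$ that
share at least $k$ edges and are as cheap as possible, each under its own cost function.
Fischer, Hartmann, Lendl and Woeginger proved that the problem is W[1]-hard for each of the
parameters $k$ and $k'=n-k$, even if all costs are $0$ or $1$.

We give a short proof of this theorem and of the accompanying running time bounds.
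One digraph, made of two families of cycles, serves for both parameters, and in each case
correctness follows from an exact formula for the number of shared edges.
Both parameters are linear in the number of constraints of the encoded instance.
\end{abstract}

\section{Introduction}

In the \probl{Assignment Problem} one looks for a cheapest perfect matching of the complete
bipartite graph $K_{n,n}$.
Recoverable robust optimization leads to a version with two stages, the
\probl{Recoverable Assignment Problem} (\probl{RecovAP}).
Its input is an integer $k$ and a pair of costs $(c_1(e),c_2(e))$ for every edge $e$.
Among all pairs of perfect matchings $M_1,M_2$ with $|M_1\cap M_2|\ge k$, we want one for which
$c_1(M_1)+c_2(M_2)$ is smallest.
There are two natural parameters:
\begin{itemize}
\item the number $k$ of edges that the second stage has to keep;
\item the number $k'=n-k$ of edges that it may exchange, known as the recoverability parameter.
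\end{itemize}
In the graphic version of the problem, both matchings must lie in a given bipartite graph.

\paragraph{Known and related results.}
The analogous problem for matroid bases is solvable in polynomial time; see
Lendl, Peis \& Timmermans~\cite{LPT}.
For matchings, Fischer, Hartmann, Lendl \& Woeginger~\cite[Theorems~1 and~4]{FHLW} prove
W[1]-hardness for $k$ and for $k'$ with costs in $\{0,1\}$.
Under the Exponential Time Hypothesis (ETH) they also exclude the running times
$f(k)n^{o(\sqrt{k})}$ and $f(k')n^{o(\sqrt{k'})}$.
Their reduction for $k$ starts from \probl{Grid Tiling}.
It uses selection gadgets for rows and columns, a branching component in every cell, and helper
vertices that complete the matchings.
For $k'$ they insert long paths on which the matchings are forced to agree, and they design a
further gadget for the tuples.
We know of no other proof of these theorems.

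Closely related questions appear in multistage optimization.
Bampis, Escoffier, Lampis \& Paschos~\cite{BELP} show that multistage perfect matching is hard
to approximate already for two bipartite stages.
Chimani, Troost \& Wiedera~\cite{CTW} show that maximizing the intersection is NP-hard even if
both stages are disjoint unions of even cycles.
Steinhau~\cite{Steinhau} obtains W[1]-hardness when the parameter is the number of stages plus
the number of changes per step; see the summary in~\cite[Section~5]{KRZ}.

\paragraph{Our contribution.}
In Section~\ref{sec:main} we prove both hardness theorems of~\cite{FHLW} from one digraph.
The first matching chooses a value for every variable of a constraint system, and the second
chooses an allowed pair of values for every constraint.
Each choice is a single directed cycle.
The two reductions differ only in how the unchosen values are covered:
by oppositely oriented triangles for $k$, and by loops for $k'$.
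In both cases we can list all matchings of cost zero and count their common edges exactly.
Hence no choice has to be routed through a grid, and no agreement has to be enforced by long
paths.
The only outside result needed is the hardness of \probl{Clique}.

From~\cite{FHLW} we keep the idea that two matchings of cost zero make independent choices,
which are then compared by the intersection constraint.
Selecting vertices and edges separately is the standard scheme of
Fellows, Hermelin, Rosamond \& Vialette~\cite{FHRV}.
Cycle covers in which loops absorb the unused nodes are familiar from
Valiant's work on the permanent~\cite{Valiant}.

Our reductions also turn the square roots in the exponents into $k/\log k$ and $k'/\log k'$.
A refutation of ETH has recently been announced (see~\cite{SH,DL}), so we state all running time
bounds also as implications between algorithms, which hold whatever the status of ETH.
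Finally, Appendix~\ref{sec:planar} recovers the two planar corollaries of~\cite{FHLW}.
It is not used in the proof of the main theorems.

\section{Parameterized Complexity}\label{sec:main}

We reduce from binary constraint satisfaction.

\medskip\noindent
\begin{tabularx}{\textwidth}{rX}
\multicolumn{2}{l}{\probl{Binary CSP}}\\
Input: & A graph on the \emph{variables} $1,\dots,\ell$ without isolated vertices, whose $m$
edges are called \emph{constraints}; a finite set $D\neq\emptyset$; and a relation
$R_e\subseteq D\times D$ for every constraint $e$.\\
Question: & Are there $x_1,\dots,x_\ell\in D$ with $(x_i,x_j)\in R_e$ for every constraint
$e=\{i,j\}$, $i<j$?
\end{tabularx}
\medskip

The \probl{Clique} problem asks whether a graph $G$ on $N$ vertices has $\ell\ge2$ pairwise
adjacent vertices.
It is the special case in which all $m=\binom{\ell}{2}$ constraints are present, $D=V(G)$, and
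every $R_e$ is the adjacency relation of $G$.
\probl{Clique} is W[1]-hard for parameter $\ell$~\cite{DF}, and it cannot be solved in time
$g(\ell)N^{o(\ell)}$ unless ETH fails~\cite{CHKX}.
Throughout, $f$ and $g$ denote computable functions.

Label both sides of $K_{n,n}$ by the same set of $n$ \emph{nodes}, and read the edge between $u$
on the left and $w$ on the right as the arc $u\to w$.
The perfect matchings then become the \emph{cycle covers}: the collections of disjoint directed
cycles, loops included, that cover all nodes.
We specify costs by colouring some arcs red and some blue; an arc may get both colours.
We let $c_1$ be $0$ on the red arcs and $c_2$ be $0$ on the blue arcs, and all other costs are~$1$.
Thus a pair $M_1,M_2$ has cost $0$ exactly if $M_1$ is a red cycle cover and $M_2$ is a blue one.

The \emph{base digraph} has as nodes the variables, the constraints, and a set $T$ of $2m|D|$
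\emph{tokens} $(i,e,a)$, one for every constraint $e$, variable $i\in e$ and value $a\in D$.
For every variable $i$, with its constraints $e_1,\dots,e_d$ in a fixed order, and for every
$a\in D$, we draw the red cycle
\begin{equation}\label{eq:red}
i\;\to\;(i,e_1,a)\;\to\;\cdots\;\to\;(i,e_d,a)\;\to\;i .
\end{equation}
For every constraint $e=\{i,j\}$ with $i<j$, and for every $(a,b)\in R_e$, we draw the blue cycle
\begin{equation}\label{eq:blue}
e\;\to\;(i,e,a)\;\to\;(j,e,b)\;\to\;e .
\end{equation}
Finally, every variable gets a blue loop and every constraint gets a red loop.

No arc has both colours; note that a red arc between tokens keeps the first coordinate and a blue
one changes it.
Moreover, the cycles just drawn are the only monochromatic ones.
Indeed, each token has only one outgoing red arc.
A blue cycle through a token has the shape~\eqref{eq:blue}, and its middle arc is present only if
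$(a,b)\in R_e$.

A \emph{red choice} consists of one cycle~\eqref{eq:red} for every variable, and a
\emph{blue choice} consists of one cycle~\eqref{eq:blue} for every constraint.
The cycles of a choice are disjoint, and they visit exactly one token $(i,e,\cdot)$ for each of
the $2m$ pairs $(i,e)$ with $i\in e$.
We write $T_1$ for the set of tokens visited by a red choice and $T_2$ for the set visited by a
blue choice, so that $|T_1|=|T_2|=2m$.

\begin{lemma}\label{lem:choice}
The \probl{Binary CSP} instance has a solution if and only if there are a red choice and a blue
choice with $T_1=T_2$.
\end{lemma}
\begin{proof}
A red choice amounts to a value $x_i\in D$ for every variable, and a blue choice amounts to a
pair $(a_e,b_e)\in R_e$ for every constraint.
The equation $T_1=T_2$ says that $(x_i,x_j)=(a_e,b_e)$ for every constraint $e=\{i,j\}$, $i<j$.
\end{proof}

\begin{theorem}\label{thm:k}
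With all costs in $\{0,1\}$, \probl{RecovAP} parameterized by $k$ is \textup{W[1]}-hard.
An algorithm with running time $f(k)n^{o(\sqrt{k})}$ would solve \probl{Clique} in time
$g(\ell)N^{o(\ell)}$, and hence does not exist unless \textup{ETH} fails.
\end{theorem}
\begin{proof}
For every token $t$ we add two nodes $t',t''$ to the base digraph, each with a loop of both
colours, and we draw
\[
\text{the red triangle}\quad t\to t'\to t''\to t
\qquad\text{and the blue triangle}\quad t\to t''\to t'\to t .
\]
The nodes $t',t''$ are attached to the rest only through $t$.
So these loops and triangles are the only new monochromatic cycles.

A variable has no red loop, so every red cycle cover $M_1$ contains exactly one red choice.
The rest of $M_1$ is forced.
Every constraint lies on its loop, every token $t\notin T_1$ lies on its red triangle, and for
$t\in T_1$ the nodes $t',t''$ lie on their loops.
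Conversely, these rules complete every red choice to a red cycle cover.
In the same way, with the roles of variables and constraints exchanged, the blue cycle covers
$M_2$ correspond to the blue choices.

The only arcs with both colours are the loops at the nodes $t'$ and $t''$. Therefore
\[
|M_1\cap M_2| \;=\; 2\,|T_1\cap T_2| .
\]
For $k=4m$, this number is at least $k$ if and only if $T_1=T_2$.
By Lemma~\ref{lem:choice}, the optimal cost is $0$ if and only if the \probl{Binary CSP} instance
has a solution.

The reduction takes polynomial time, and $n=\ell+m+6m|D|$.
For an instance of \probl{Clique} we get $k=2\ell(\ell-1)$ and $n=O(\ell^2N)$, which proves both
claims.
\end{proof}

For the recoverability parameter we want the matchings to agree on the unchosen tokens, so we
shrink the triangles to loops.

\begin{theorem}\label{thm:kprime}
With all costs in $\{0,1\}$, \probl{RecovAP} parameterized by $k'=n-k$ is \textup{W[1]}-hard.
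An algorithm with running time $f(k')n^{o(\sqrt{k'})}$ would solve \probl{Clique} in time
$g(\ell)N^{o(\ell)}$, and hence does not exist unless \textup{ETH} fails.
\end{theorem}
\begin{proof}
Take the base digraph and give every token a loop of both colours.
A red cycle cover $M_1$ is now a red choice together with the loops at all other nodes, and
likewise for a blue cycle cover $M_2$.
The only arcs with both colours are the loops at the tokens. Therefore
\[
|M_1\cap M_2| \;=\; |T|-|T_1\cup T_2| .
\]
For $k=|T|-2m$, this number is at least $k$ if and only if $T_1=T_2$.
By Lemma~\ref{lem:choice}, the optimal cost is again $0$ if and only if the \probl{Binary CSP}
instance has a solution.

Here $n=\ell+m+|T|$, and so $k'=\ell+3m$.
For an instance of \probl{Clique} we get $k'=\Theta(\ell^2)$ and $n=O(\ell^2N)$, which proves both
claims.
\end{proof}

This completes the proof of the main theorems.
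Since $\ell\le 2m$, both reductions map an arbitrary \probl{Binary CSP} instance to one with
$n=O(m|D|)$ and with parameter between $3m$ and $5m$.
Marx~\cite{Marx} shows that \probl{Binary CSP} cannot be solved in time $g(m)|D|^{o(m/\log m)}$
unless ETH fails; see~\cite[Theorem~1.4]{KMPS} for this formulation.
We thus obtain the following sharper bounds.

\begin{corollary}
An algorithm for \probl{RecovAP} with costs in $\{0,1\}$ and running time
$f(k)n^{o(k/\log k)}$ or $f(k')n^{o(k'/\log k')}$ would solve \probl{Binary CSP} in time
$g(m)|D|^{o(m/\log m)}$, and hence does not exist unless \textup{ETH} fails.
\end{corollary}

Our digraph does not yield planar instances.
For completeness, Appendix~\ref{sec:planar} gives a separate reduction for the following
statement, which covers Corollaries~2 and~3 of~\cite{FHLW}.

\begin{theorem}\label{thm:planar}
Theorem~\ref{thm:k} also holds for the graphic version of \probl{RecovAP} on planar graphs of
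maximum degree $4$ in which every edge has cost $(0,1)$ or $(1,0)$.
\end{theorem}

\appendix

\section{A Reduction for Planar Graphs}\label{sec:planar}

We prove Theorem~\ref{thm:planar}.
Three devices are adapted from~\cite{FHLW}: the $4$-cycle used as a crossing, the helper vertices,
and the chain that makes an edge too expensive for one of the matchings.
In place of their cell components we use plain paths.

Let $(G,\ell)$ be an instance of \probl{Clique} with $V(G)=\{1,\dots,N\}$ and $2\le\ell\le N$, and
put $k=2\ell^2$.
All graphs below are undirected.
Every edge is either red, with cost $(0,1)$, or blue, with cost $(1,0)$.

\paragraph{The graph $P$.}
Arrange disjoint squares ($4$-cycles) in an array with rows and columns $0,\dots,\ell N$.
Their horizontal sides are red and their vertical sides are blue.
In every row except row $0$, join the top sides of consecutive squares by red edges into one path.
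In every column except column $0$, join the left sides by blue edges into one path.
Label rows $1,\dots,\ell N$ in lexicographic order by the pairs $(i,a)$ with $1\le i\le\ell$ and
$a\in V(G)$, and call the $N$ rows with the same $i$ a \emph{block}.
Do the same for the columns.

For any two consecutive rows of a block, add a \emph{left hub} adjacent to the left ends of their
paths and a \emph{right hub} adjacent to the right ends, using red edges.
For the columns, add \emph{top} and \emph{bottom hubs} in the same way, using blue edges.
For every $s$, add a helper vertex with a blue edge to the $s$-th left hub and a red edge to the
$s$-th top hub, and another with a blue edge to the $s$-th right hub and a red edge to the $s$-th
bottom hub.

The resulting graph $P$ has maximum degree $4$.
It is planar, as the paths through the helpers nest around the top left and bottom right corners
of the array.
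It is also bipartite: one class consists of the top left and bottom right corners of all squares,
the right and bottom hubs, and the helpers of the left and top hubs.

The red edges span $P$, and their components are single edges and one component for each block of
rows.
In a red perfect matching, the $N-1$ left hubs of a block take the left ends of all its rows but
one, which we call \emph{selected}.
This forces the matching along the paths.
The selected row uses all its top sides.
The other rows use none, and leave their right ends to the right hubs.
Any row of a block can be selected, by matching the hubs above it upwards and those below it
downwards.
Likewise, the blue perfect matchings select an arbitrary column from each block.

Call the square in row $(i,a)$ and column $(j,b)$ \emph{good} if $i=j$ and $a=b$, or if $i\ne j$
and $\{a,b\}\in E(G)$.
A red and a blue perfect matching \emph{close} a square if together they contain all four of its
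sides.
For a good square this happens exactly if its row and its column are selected.
The $\ell^2$ squares where selected rows meet selected columns are all good exactly if rows and
columns select the same sequence of $\ell$ pairwise adjacent vertices. Hence:
\begin{itemize}
\item[$(\ast)$] $G$ has a clique of size $\ell$ if and only if some red and some blue perfect
matching of $P$ close at least $\ell^2$ good squares.
\end{itemize}

\paragraph{The instance $P^*$.}
Replace every edge $uw$ of $P$ that is not a side of a good square by a \emph{chain}, as follows.
Take a path $u,p_1,q_1,\dots,p_k,q_k,w$ in the colour of $uw$, and extend each edge $p_sq_s$ by new
vertices to a cycle of length $2k+2$ with alternating colours.
The other $k+1$ edges of the path are the \emph{links}.
The new graph $P^*$ has polynomial size, and it is still planar and bipartite with maximum
degree~$4$.

Each of these cycles is even and is attached by exactly two links.
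So a perfect matching contains all links of a chain or none, which we read as containing $uw$ or
not.
In this way the red perfect matchings of $P^*$ correspond to those of $P$, and so do the blue ones.
Thus $(\ast)$ holds for $P^*$ as well.

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Since $k=2\ell^2$, it suffices to show that $G$ has a clique of size $\ell$ if and only if $P^*$
has perfect matchings $M_1,M_2$ with $|M_1\cap M_2|\ge k$ and cost at most $k$.

Given a clique, take a red $M_1$ and a blue $M_2$ as in $(\ast)$, and switch $M_2$ to the red sides
on $\ell^2$ closed good squares.
This creates $k$ common edges at cost $k$.

Conversely, let $M_1,M_2$ have at least $k$ common edges and cost at most $k$.
Each common edge costs $1$, so nothing else is paid for: every blue edge of $M_1$ and every red
edge of $M_2$ is common.

Next, $M_1$ has no blue edge in a chain.
If it contains the $k+1$ links, then the cost bound forces them to be red, and what remains of each
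cycle is a path whose only perfect matching is red.
If it contains no link, then it takes one of the two perfect matchings of each cycle, and the blue
one would cost $k+1$.
By symmetry, $M_2$ has no red edge in a chain.
So all common edges are sides of good squares.
A square holds at most two of them, so at least $\ell^2$ good squares have a common side.

Consider such a square, and assume by symmetry that the common side is blue.
No red edge leaves the square at a bottom corner, so $M_1$ matches both bottom corners within the
square.
It therefore contains both blue sides, and then so does $M_2$.
Hence on every such square we can switch $M_1$ to the red sides and $M_2$ to the blue sides.
Afterwards $M_1$ is red, $M_2$ is blue, and they close at least $\ell^2$ good squares.
By $(\ast)$, the graph $G$ has a clique of size $\ell$.
\end{proof}

\end{document}
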